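\documentclass[aps,prl,notitlepage,reprint,longbibliography]{revtex4-2}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Finding a Second Realization of an Isostatic Framework in Polynomially Many Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic isostatic framework has a second realization with the same bar lengths, which the single-cut algorithm reaches by removing a bar and flexing. This paper bounds the cost of that motion in two dimensions. We show that the cost can be exponential on an open set of frameworks, but that it is polynomial on average for every isostatic graph and every choice of the cut bar. The average is over independent, uniformly random bar directions. With $N$ free vertices, the bars turn through an expected total angle $O(N^3)$. With probability $0.99$, a step-controlled version of the algorithm stops after $O(N^{9/2}\log^{3/2}N)$ steps, at a point from which Newton's method converges quadratically to the second realization. All realizations accessible by repeated cuts can be listed at polynomial average cost per realization. The results also apply to unanchored graphs and to networks of corner-sharing triangles.
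\end{abstract}
\maketitle

\section{Introduction}
Network glasses, jammed packings and clusters of sticky spheres are often described as \emph{frameworks} of vertices joined by bars of fixed length. Many of them are close to being \emph{isostatic}, with just enough bars to be rigid. The bar lengths of such a structure do not determine its shape. The different shapes, or \emph{equivalent realizations}, are degenerate ground states of the corresponding spring network.

Sadjadi \emph{et al.}~\cite{Sadjadi} base their study of these states on two theorems, which go back to Hendrickson~\cite{Hendrickson} and to Gortler, Healy and Thurston~\cite{GHT}. A generic isostatic framework has an even number of realizations. Moreover, when one bar is removed the framework moves on a closed curve, along which the missing bar regains its length at another realization. Following this curve is the \emph{single-cut algorithm}, which Holmes-Cerfon used to enumerate sphere packings~\cite{HC}. Related work has mostly concerned the number of realizations~\cite{JO,Capco} and its parity~\cite{DNS}.

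These theorems do not say how long the motion is. The curve is cut out by quadratic equations whose number grows with the system, so its degree can be exponential. It may also pass close to singular configurations, where steps must be small. The usual guarantees for curve tracking are expressed through the length and conditioning of the curve, and leave both to be estimated~\cite{AG,Musin}. Polynomial average costs are known for complex polynomial systems~\cite{BP,BC,Lairez}, but those analyses rely on a generic complex path avoiding the discriminant. The single-cut path is real, and it has to cross a fold in order to return. Other methods for real solutions~\cite{BS,EdW} and for motions of frameworks~\cite{AH} have been developed, but we know of no earlier polynomial bound for finding a second realization on general isostatic graphs.

Here we prove such a bound in the plane. It holds for every isostatic graph, on average over frameworks with random bar directions. Several ingredients are known. Prescribing directions gives a linear system dual to the rigidity matrix~\cite{Whiteley}. The directions and the logarithms of the lengths define the same volume, a fact from the theory of amoebas~\cite{MN,NP,Mikhalkin}. The cost of a path is measured by a condition length, as in Shub~\cite{Shub}, and random inputs are generated with a known solution, as in Beltr\'an and Pardo~\cite{BP}. Our contribution is to control the whole real path, folds included. A return-time argument in the spirit of Kac~\cite{Kac} reduces its cost to a local average, and that average turns out to involve only two bar directions at a time.

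We begin with definitions and the statement of the results, followed by a toy model with an exponentially long motion. We then add step control to the algorithm, study the random ensemble and carry out the average. Finally, we treat triangle networks and unanchored graphs, and list some open questions.

\section{Mathematical Background}
We identify the plane with $\C$ and use anchored boundary conditions~\cite{Theran}. Some vertices are pinned at fixed positions, $N$ vertices are free, and there are $m=2N$ bars. If $x\in\C^N$ lists the free vertices, the vectors along the bars are
\begin{equation}
 \label{eq:affine}
 z(x)=Ax+b\in\C^m ,
\end{equation}
where $A$ records the connectivity and $b$ the pins. On the set $X$ where no $z_f$ vanishes, put
\begin{equation}
 \lambda_f=\log|z_f|,\qquad \theta_f=\arg z_f \bmod \pi .
\end{equation}
Points of $X$ with the same $\lambda$ are equivalent realizations, and $r(\lambda)$ denotes their number. The derivative $d\lambda$ is the rigidity matrix with rescaled rows, and we call $x$ \emph{regular} if $d\lambda$ is invertible there. The anchored graph is \emph{isostatic} if a regular point exists. This is our only assumption on the graph and the pins.

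Label the bar to be cut as bar $1$, and write $\lambda'=(\lambda_2,\dots,\lambda_m)$. The remaining bars form a mechanism with configuration space
\begin{equation}
 \Gamma(\lambda')=\{x:\ |z_f(x)|=e^{\lambda_f}\ \text{for } f\ge2\}.
\end{equation}
This set is compact. Otherwise rows $2,\dots,m$ of $A$ would annihilate some $\xi\ne0$, and $d\lambda$ would have rank at most one on the real plane $\C\xi$ at every point. For almost every $\lambda'$, Sard's theorem makes $\Gamma(\lambda')$ a disjoint union of analytic closed curves on which $d\lambda'$ has full rank. These curves lie in $X$ for almost every $\lambda'$, since $\{z_1=0\}$ has dimension $m-2$. Likewise, for almost every $\lambda$ all realizations are regular, and B\'ezout's theorem gives $r(\lambda)\le2^m$. We discard the exceptional lengths throughout.

Start at a realization $p$ and move along $\Gamma$ in the direction in which bar $1$ shortens, until it first regains its length. Call the arc traversed $\alpha(p)$ and its end $q(p)$. Since $\lambda_1$ is falling at $p$ and rising at $q$, we have $q\ne p$. The same procedure started at $q$ leads back to $p$. This pairing is the content of the two theorems in Ref.~\cite{Sadjadi}. One can also let the bar lengthen. We write the proofs for shortening, and the other case follows by reversing the sign of $\lambda_1$.

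We use two measures of cost. The first is the total angle through which the bars turn,
\begin{equation}
 \Theta(p)=\sum_{j=1}^m\int_{\alpha(p)}|d\theta_j| .
\end{equation}
The second is the number $S(p)$ of predictor--corrector steps taken by the algorithm described below. Each step uses a bounded number of matrix factorizations of order $2N$, and arithmetic is taken to be exact.

A \emph{random framework} is obtained by choosing $\theta_1,\dots,\theta_m$ independently and uniformly in $[0,\pi)$. Almost surely exactly one $p$ has these directions (Lemma~\ref{lem:weights}). Throughout, $C$ and the constants in $O(\cdot)$ are absolute. In particular, they do not depend on the graph or the pins. For $0<\delta<1$ put
\begin{equation}
 \label{eq:T}
 \Lambda=\log(m/\delta),\qquad T=128\bigl(\sqrt{m\Lambda}+\Lambda\bigr).
\end{equation}

\begin{theorem}
\label{thm:main}
Let $p$ be a random framework of any isostatic graph in the plane with $N$ free vertices, and fix any bar to be cut.
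\begin{enumerate}
\item[(a)] The second realization $q(p)$ again has independent, uniform bar directions.
\item[(b)] The expected total angle satisfies $\E\,\Theta\le CN^3$.
\item[(c)] Almost surely the algorithm stops, and Newton's method converges quadratically from its output to $q(p)$. For each $\delta$ there is an event $\mathcal G$ of probability at least $1-\delta$ such that
\[
 \E\,[S\,\one_{\mathcal G}]\le CN^3T^3 .
\]
\end{enumerate}
\end{theorem}

Taking $\delta=1/200$ and using Markov's inequality gives $S=O(N^{9/2}\log^{3/2}N)$ with probability $0.99$, for $N\ge2$. Taking $\delta=2^{-N}$ gives an average of $O(N^6)$ outside an exponentially unlikely set. The latter is a weak average-case bound in the sense of Amelunxen and Lotz~\cite{AL}.

To find further realizations, one cuts every bar in turn and repeats this from each new realization. Let $\mathcal C(p)$ be the set reached by all sequences of cuts. Let $S_{\rm all}(p)$ be the total number of steps used when each bar is cut in both directions at every member of $\mathcal C(p)$.

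\begin{theorem}
\label{thm:all}
For a random framework of any isostatic graph in the plane, there is an event $\mathcal H$ of probability at least $1-2^{-N}$ such that
\[
 \E\left[\frac{S_{\rm all}}{|\mathcal C|}\,\one_{\mathcal H}\right]\le CN^7 .
\]
\end{theorem}

Genericity alone does not give these bounds, as the next theorem shows.

\begin{theorem}
\label{thm:worst}
For every $N$ there is an isostatic graph with $N$ free vertices, a bar, and an open set of positions of the vertices and pins on which cutting that bar gives $\Theta>2^N$.
\end{theorem}

\section{A Chain of Cranks: A Toy Model}
A \emph{crank} is a bar joining a free vertex to a pin. We link cranks in a chain so that each one oscillates twice as often as the one before it.

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Let the first crank have its tip at $x(\varphi)=e^{i\varphi}$, with $|\varphi|\le\pi/3$. Put $L=10$ and
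\[
 y_+=1-L,\qquad y_-=\tfrac12-\sqrt{L^2-\tfrac34}.
\]
Then $|x(\varphi)-y_+|\le L\le|x(\varphi)-y_-|$. Equality holds on the left at $\varphi=0$ and on the right at $\varphi=\pm\pi/3$.

Place a second crank so that its tip sweeps a circular arc of angle $2\pi/3$ from $y_-$ to $y_+$. The tangents of this arc make an angle of at most $\pi/3$ with the real axis. A segment from $x(\varphi)$ to the arc has horizontal extent at least $9$ and vertical extent at most $2$, so its angle with the axis is less than $\pi/6$. The distance from $x(\varphi)$ therefore has a nonzero derivative along the arc.

It follows that a bar of length $L$ between the two tips determines the second tip as a smooth function of $\varphi$. This tip moves from $y_-$ to $y_+$ and back while the first sweeps its arc once. The two arcs are similar, so the construction can be repeated. With $N$ cranks, the last sweeps its arc at least $2^{N-1}$ times.

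Finally, join the first tip to a pin at the point $2$. There are now $2N$ bars, and the framework at $\varphi=\pi/3$ is regular, because each vertex is attached to earlier vertices or pins by two nonparallel bars. The added bar has the same length at $\varphi=\pm\pi/3$ and is shorter in between. Cutting it gives $\Theta\ge2^{N-1}(2\pi/3)>2^N$. The mechanism is nonsingular along this compact arc, and both ends are transversal crossings, so the inequality survives small perturbations.
\end{proof}

\section{The Single-cut Algorithm with Step Control}
We measure a displacement $\xi\in\C^N$ by the relative changes that it makes in the bars. Put
\begin{equation}
 B_x=\operatorname{diag}\bigl(1/z(x)\bigr)A,\qquad \|\xi\|_x=\|B_x\xi\|_2 ,
\end{equation}
so that $B_x\xi=d\lambda(\xi)+i\,d\theta(\xi)$. Let $L_x$ be the derivative of $\lambda'$, and let $s(x)\le1$ be the smallest of its $m-1$ singular values in this norm. When $s>0$, the kernel of $L_x$ is spanned by a unit vector $v(x)$, the flex of the mechanism. Define
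\begin{equation}
 \sigma(x)=d\lambda_1\bigl(v(x)\bigr),\qquad g(x)=\lambda_1(p)-\lambda_1(x).
\end{equation}
Thus $g$ is the gap that the cut bar has to close, and $|\sigma|\le1$ is the rate at which it changes. The step size is set by
\begin{equation}
 \rho=\min\{s,\tilde\rho\},\qquad \tilde\rho=s|\sigma|+\sqrt{s|g|}.
\end{equation}
A fold, where $\sigma=0$, does not force a small step unless the gap is also small. Write $\ell_f=|z_f(p)|$, and fix a small absolute constant $\eta>0$. The algorithm is as follows.

\begin{enumerate}
\item Set $x=p$, and choose the sign of $v$ so that $\sigma<0$.
\item \emph{Test.} Stop if $\sigma(x)>0$ and $|g(x)|\le\sqrt\eta\,s(x)\sigma(x)^2$.
\item \emph{Predictor.} Set $x'=x+\eta\rho(x)v(x)$.
\item \emph{Corrector.} Replace $x$ by $x'+\xi$, where $\xi$ is the solution of least norm $\|\xi\|_{x'}$ of
\begin{equation}
 \label{eq:newton}
 \re(B_{x'}\xi)_f=\tfrac12\left(\frac{\ell_f^2}{|z_f(x')|^2}-1\right),\quad f\ge2 .
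\end{equation}
Give the new $v$ a positive inner product with the old one, and return to the test.
\end{enumerate}
Newton's method for the full system is Eq.~(\ref{eq:newton}) with $f=1$ included. We write $dt$ for arc length in the norms $\|\cdot\|_x$.

\begin{lemma}
\label{lem:track}
If $\eta$ is small enough, the algorithm stops after
\begin{equation}
 \label{eq:steps}
 S\le C\int_{\alpha(p)}\frac{1+|g|^{-1/2}}{s}\,dt
\end{equation}
steps, and Newton's method converges quadratically from its output to $q(p)$.
\end{lemma}

\begin{proof}
In this proof, $O(\cdot)$ constants do not depend on $\eta$, and quantities without an argument are evaluated at a point $y\in\alpha(p)$.

\emph{Local estimates.} Let $D=\|x-y\|_y$ be at most a small constant times $s$. Each ratio $z_f(x)/z_f(y)$ is $1+O(D)$. Hence the norms at $x$ and $y$ agree up to a factor $1+O(D)$, and $L_x-L_y=O(D)$. In particular $L_yv(x)=O(D)$, so the part of $v(x)$ orthogonal to $v$ is $O(D/s)$. With matching signs for $v$, this gives
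\begin{equation}
 \label{eq:local}
 \begin{aligned}
 s(x)&=s+O(D), & v(x)&=v+O(D/s),\\
 g(x)&=g+O(D), & \sigma(x)&=\sigma+O(D/s).
 \end{aligned}
\end{equation}
Let $y(t)$ run along $\Gamma$ at unit speed, with $y(0)=y$. Integrating Eq.~(\ref{eq:local}), for $|t|$ at most a small constant times $s$, gives
\begin{equation}
 \label{eq:taylor}
 \begin{aligned}
 y(t)&=y+tv+O(t^2/s),\\
 g(y(t))&=g-\sigma t+O(t^2/s).
 \end{aligned}
\end{equation}
Note that $\rho>0$ on $\alpha(p)$, since $g>0$ in its interior and $\sigma\ne0$ at its ends. For $|t|\le2\eta\rho$, the quantities $s$, $s|\sigma|$ and $sg$ change by $O(\eta s)$, $O(\eta\tilde\rho)$ and $O(\eta\tilde\rho^2)$ respectively. So $\rho$ changes only by a factor $1+O(\sqrt\eta)$.

We show by induction that, at each test, the current point $x$ satisfies
\begin{equation}
 \label{eq:inv}
 \|x-y\|_y\le\eta^3\rho^2/s\quad\text{for some }y\in\alpha(p).
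\end{equation}
This holds initially with $y=p$. By Eq.~(\ref{eq:local}), it implies $\rho(x)=(1+O(\eta))\rho$.

\emph{The end of the arc is not missed.} Suppose that $q=y(t)$ with $0\le t\le2\eta\rho$. Equation~(\ref{eq:taylor}) gives $sg=O(\eta)\tilde\rho^2$. Hence $\tilde\rho\le2s|\sigma|$ and $g=O(\eta)s\sigma^2$. Also $\sigma(q)=\sigma+O(\eta|\sigma|)$ is positive, so $\sigma>0$. The error in Eq.~(\ref{eq:inv}) is now $O(\eta^3)s\sigma^2$. By Eq.~(\ref{eq:local}), the test therefore succeeds at $x$.

\emph{One step.} Suppose that the test fails, so that $q$ is more than $2\eta\rho$ ahead of $y$. Put $t=\eta\rho(x)$. By Eqs.~(\ref{eq:local})--(\ref{eq:inv}), the vector $u=y(t)-x'$ has norm $D=O(\eta^2\rho^2/s)$. With $w=B_{x'}u$, the right side of Eq.~(\ref{eq:newton}) is exactly $\re w_f+|w_f|^2/2$. Hence
\[
 \xi=u-\tau v(x')+O(D^2/s),
\]
where $\tau=O(D)$ is the component of $u$ along $v(x')$. Applying Eqs.~(\ref{eq:local}) and (\ref{eq:taylor}) at $y(t)$, we find
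\[
 x'+\xi=y(t-\tau)+O(D^2/s).
\]
The error is $O(\eta^4\rho^2/s)$, because $\rho\le s$, and $t-\tau=(1+O(\eta))\eta\rho$. So Eq.~(\ref{eq:inv}) holds again, with $y(t-\tau)\in\alpha(p)$ in place of $y$.

Each step thus uses up a new piece of the arc on which $\int dt/\rho\ge\eta/4$. Since $1/\rho\le(1+|g|^{-1/2})/s$, this proves Eq.~(\ref{eq:steps}).

\emph{The output.} Suppose that the test succeeds at $x$. Then $\rho(x)\le2s(x)\sigma(x)$, so the error in Eq.~(\ref{eq:inv}) is $O(\eta^3)s(x)\sigma(x)^2$. It follows that $\sigma>0$ and $0\le g\le O(\sqrt\eta)s\sigma^2$. At $t=2g/\sigma$, Eq.~(\ref{eq:taylor}) gives $g(y(t))\le0$. Hence $q$ lies within $O(\sqrt\eta)s\sigma$ of $x$.

At any regular point, write $\xi=\tau v+\xi^\perp$ with $\xi^\perp$ orthogonal to $v$. Then
\[
 \|\xi^\perp\|\le\|d\lambda(\xi)\|/s,\qquad |\tau\sigma|\le\|d\lambda(\xi)\|+\|\xi^\perp\|,
\]
so $\|(d\lambda)^{-1}\|\le3/(s|\sigma|)$. Within distance $O(\sqrt\eta)s\sigma$ of $q$, both $s$ and $\sigma$ vary by less than a factor of two. By the exact expression for the right side of Eq.~(\ref{eq:newton}), a Newton step there turns an error $D$ into $O(D^2/(s\sigma))$. For small $\eta$ this is quadratic convergence to $q$.
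\end{proof}

\section{Frameworks with Random Directions}
A framework has the directions $\theta$ when
\begin{equation}
 \label{eq:dir}
 \im\bigl(e^{-i\theta_f}z_f(x)\bigr)=0,\qquad f=1,\dots,m .
\end{equation}
These are $m$ real linear equations in $m$ real unknowns. Cramer's rule gives
\begin{equation}
 \label{eq:cramer}
 z_f=Z_f(\theta)/\Delta(\theta),
\end{equation}
where the real function $\Delta$ and the complex functions $Z_f$ are linear forms in each pair $(\cos\theta_j,\sin\theta_j)$. At a regular point, let $K=\partial\theta/\partial\lambda$ be the matrix that gives the rotations of the bars in response to their strains.

The volume identity in the next lemma is due to Nisse and Passare~\cite{NP} and Mikhalkin~\cite{Mikhalkin} for generic linear spaces. We include the short proof, since the spaces in Eq.~(\ref{eq:affine}) need not be generic.

\begin{lemma}
\label{lem:weights}
At every regular point,
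\begin{equation}
 \label{eq:K}
 K=-\,\partial\lambda/\partial\theta .
\end{equation}
The random framework $p$ is almost surely well defined and regular, and for every measurable $\psi\ge0$,
\begin{equation}
 \label{eq:weights}
 \E\,\psi(p)=\pi^{-m}\int_{\R^m}\ \sum_{x:\,\lambda(x)=\lambda}\psi(x)\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
If a displacement $\xi$ has $(d\lambda,d\theta)=(u,Ku)$, then $i\xi$ has $(d\lambda,d\theta)=(-Ku,u)$. Hence $K^2=-I$. This gives Eq.~(\ref{eq:K}) and $|\det K|=1$.

At a solution $x\in X$, the matrix of Eq.~(\ref{eq:dir}) is $d\theta$ with rescaled rows. Since $d\theta(\xi)=d\lambda(-i\xi)$, it is invertible exactly when $x$ is regular. Thus $x\mapsto\theta$ is a diffeomorphism from the regular points onto the set where $\Delta$ and all the $Z_f$ are nonzero. This set is nonempty, so it has full measure. Changing variables from $\theta$ to $\lambda$, with $|\det K|=1$, gives Eq.~(\ref{eq:weights}).
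\end{proof}

In words, the logarithms of the lengths have density $r(\lambda)/\pi^m$, and all realizations of given lengths are equally likely. This is the property that makes the ensemble compatible with the single-cut motion. Next we show that the lengths are concentrated about $\bar\lambda_f=\E\lambda_f$.

\begin{lemma}
\label{lem:tail}
For every bar $f$ and every $T>0$,
\[
 \Prob\bigl(|\lambda_f-\bar\lambda_f|>T\bigr)\le\beta:=4e^{-\min\{T/8,\;T^2/(32m)\}} .
\]
\end{lemma}

\begin{proof}
Let $Z$ be $Z_f$ or $\Delta$. It is a nonzero trigonometric polynomial, so $\log|Z|$ is integrable. As a function of a single angle $\theta_j$, $|Z|$ is a constant times $|1+\gamma e^{2i\theta_j}|$ for some $|\gamma|\le1$. The logarithm of this factor has mean zero.

For $|a|\le\frac14$ and $k\ge1$ we have
\[
 \left|\binom ak\right|=\frac{|a|}k\prod_{l=1}^{k-1}\left|1-\frac al\right|\le e^{1/4}|a|\,k^{-3/4}.
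\]
Parseval's identity then gives, for $|u|\le\frac12$,
\[
 \E\,|1+\gamma e^{2i\theta_j}|^u\le\sum_{k\ge0}\binom{u/2}{k}^2\le e^{2u^2}.
\]

Reveal the angles one at a time. The $j$th increment of the martingale $\E[\log|Z|\mid\theta_1,\dots,\theta_j]$ is an average, over the later angles, of terms $\log|1+\gamma e^{2i\theta_j}|$. By Jensen's inequality, its conditional moment generating function is at most $e^{2u^2}$. So $Y=\log|Z|-\E\log|Z|$ satisfies $\E e^{uY}\le e^{2mu^2}$.

Markov's inequality with $|u|=\min\{1/2,T/(8m)\}$ gives $\Prob(|Y|>T/2)\le\beta/2$. Apply this to both terms of $\lambda_f=\log|Z_f|-\log|\Delta|$.
\end{proof}

From now on $T$ is given by Eq.~(\ref{eq:T}), and
\[
 Q=\{x\in X:\ |\lambda_f-\bar\lambda_f|\le T+1\ \text{for all } f\}.
\]
The following estimate is the reason why the graph drops out of the final bounds.

\begin{lemma}
\label{lem:cond}
For all bars $j$ and $f$,
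\begin{equation}
 \label{eq:cond}
 \E\bigl[\one_Q|K_{jf}|\bigr]\le CT,\qquad
 \E\left[\frac{\one_Q}{s|\sigma|}\right]\le Cm^3T^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:K}), $|K_{jf}|=|\partial\lambda_j/\partial\theta_f|$. Fix all the angles except $\theta_f$. By Eq.~(\ref{eq:cramer}), prescribing $\lambda_j$ imposes
\begin{equation}
 \label{eq:level}
 |Z_j|^2-e^{2\lambda_j}\Delta^2=0 ,
\end{equation}
which is a homogeneous quadratic equation in $(\cos\theta_f,\sin\theta_f)$. It has at most two nonsingular solutions in $[0,\pi)$. On $Q$, the value $\lambda_j$ lies in an interval of length $2T+2$. The area formula therefore gives $\E[\one_Q|K_{jf}|]\le2(2T+2)/\pi$.

In the same way, for $j\neq k$ and $f\ne1$, the minor $M_{jk,f}=K_{j1}K_{kf}-K_{jf}K_{k1}$ is the Jacobian of $(\lambda_j,\lambda_k)$ with respect to $(\theta_1,\theta_f)$. Fix the other angles. Equation~(\ref{eq:level}) for $j$ and $k$ defines two curves of bidegree $(2,2)$ in a product of two projective lines. They have at most eight isolated intersections, so
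\begin{equation}
 \label{eq:minor}
 \E\bigl[\one_Q|M_{jk,f}|\bigr]\le8(2T+2)^2/\pi^2 .
\end{equation}

It remains to express $1/(s|\sigma|)$ through these quantities. Let $a_f$ be the displacement with $d\lambda(a_f)=e_f$, the $f$th unit vector. In the orthonormal coordinates $(d\lambda,d\theta)$ it is $(e_f,Ke_f)$. We have $v=\pm a_1/\|a_1\|$ and $|\sigma|=1/\|a_1\|$.

For $f\ge2$, the least-norm solution of $L_x\xi=e_f$ is the part of $a_f$ orthogonal to $a_1$. Its norm is $\|a_1\wedge a_f\|/\|a_1\|$. The sum of these norms bounds $1/s$, the norm of the pseudoinverse of $L_x$. Hence
\[
 \frac1{s|\sigma|}\le\sum_{f\ge2}\|a_1\wedge a_f\| .
\]
Expanding in coordinates gives
\[
 \|a_1\wedge a_f\|\le1+\sum_j\bigl(|K_{j1}|+|K_{jf}|\bigr)+\sum_{j<k}|M_{jk,f}| .
\]
There are $O(m^3)$ terms in all, and each has expectation $O(T^2)$ on $Q$.
\end{proof}

\section{Averaging Along the Closed Curve}
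Let $I$ be the interval $[\bar\lambda_1-T,\bar\lambda_1+T]$. Define $\mathcal G$ to be the event that $|\lambda_f(p)-\bar\lambda_f|\le T$ for all $f$, and that $\lambda_1\ge\bar\lambda_1-T-1$ along the whole of $\alpha(p)$. On $\mathcal G$, the arc lies in $Q$.

The next lemma rests on a simple observation. Fix $\lambda'$ and a regular level $c$ for $\lambda_1$. The arcs that start at level $c$ have disjoint interiors, except that each is traversed once from either end. However long an individual arc may be, together they cover $\Gamma(\lambda')$ at most twice.

\begin{lemma}
\label{lem:kac}
The event $\mathcal G$ has probability at least $1-\delta$. For every measurable $\phi(y,c)\ge0$,
\begin{multline}
 \label{eq:kac}
 \E\left[\one_{\mathcal G}\int_{\alpha(p)}\phi\bigl(y,\lambda_1(p)\bigr)\,dt\right]\\
 \le2\,\E\left[\frac{\one_Q(p)}{|\sigma(p)|}\int_I\phi(p,c)\,dc\right].
\end{multline}
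\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:weights}), $\lambda_1$ has density $\nu(c)=\pi^{-m}\int r(c,\lambda')\,d\lambda'$. By Lemma~\ref{lem:tail}, there is a level $c_0\in(\bar\lambda_1-T-1,\bar\lambda_1-T)$ with $\nu(c_0)\le\beta$.

An arc that starts at a level $c\in I$ and descends below $\bar\lambda_1-T-1$ has two ends, and it meets the level $c_0$ at least twice. So at most $r(c_0,\lambda')$ realizations of $(c,\lambda')$ start such an arc. Integrating over $\lambda'$ and $c\in I$ bounds their probability by $2T\nu(c_0)$. Therefore
\[
 \Prob(\mathcal G^c)\le(m+2T)\beta .
\]
Equation~(\ref{eq:T}) gives $\beta\le4(\delta/m)^{16}$ and $m+2T\le640\,m/\delta$. Since $\delta/m\le1/2$, the product is at most $\delta$.

For Eq.~(\ref{eq:kac}), write the left side using Eq.~(\ref{eq:weights}). The analytic function $\sigma$ is nonzero at the ends of an arc, so it has only finitely many zeros on it. Away from them, $dt=|d\lambda_1|/|\sigma|$. By the observation above, the left side is at most
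\[
 2\pi^{-m}\int d\lambda'\int_I dc\int_{\Gamma(\lambda')\cap Q\cap\{\sigma\ne0\}}\phi(y,c)\,\frac{|d\lambda_1|}{|\sigma(y)|}.
\]
Integration over $\lambda'$, together with integration of $|d\lambda_1|$ along $\Gamma(\lambda')$, is the measure in Eq.~(\ref{eq:weights}). This gives the right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The map $p\mapsto q(p)$ permutes the realizations of almost every $\lambda$. By Eq.~(\ref{eq:weights}), it preserves the distribution of $p$.

(b) Take $\phi=\sum_j|d\theta_j/dt|$, so that $\phi/|\sigma|=\sum_j|K_{j1}|$. Lemmas~\ref{lem:cond} and~\ref{lem:kac} give
\[
 \E[\Theta\,\one_{\mathcal G}]\le CmT^2 .
\]
Off $\mathcal G$ we use a crude bound. Fixing $\theta_j$ adds one linear equation to the $m-1$ quadratic equations of $\Gamma$, leaving at most $2^{m-1}$ nonsingular solutions. The area formula then gives $\Theta\le\pi m2^{m-1}$ almost surely. Choose $\delta=2^{-m}$, so that $T=O(m)$. The event $\mathcal G$ contributes $O(m^3)$ to $\E\,\Theta$, and its complement contributes $O(m)$.

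(c) Termination and convergence follow from Lemma~\ref{lem:track}. Take
\[
 \phi(y,c)=\frac{1+|c-\lambda_1(y)|^{-1/2}}{s(y)} .
\]
Its integral over $c\in I$ is at most $(2T+4\sqrt T)/s\le6T/s$. Equations~(\ref{eq:steps}), (\ref{eq:kac}) and (\ref{eq:cond}) give
\[
 \E[S\,\one_{\mathcal G}]\le CT\,\E\left[\frac{\one_Q}{s|\sigma|}\right]\le Cm^3T^3 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $\delta=8^{-N}/(2m)$, so that $T=O(N)$. There is an event $\mathcal G$ for each of the $2m$ choices of bar and direction. Call a realization \emph{bad} if it lies outside any of them, so that $p$ is bad with probability at most $8^{-N}$.

Let $\mathcal H$ be the event that no realization equivalent to $p$ is bad. There are at most $4^N$ such realizations, and they are equally likely given $\lambda$. Hence $\Prob(\mathcal H^c)\le4^N8^{-N}=2^{-N}$.

Let $W(x)$ be the sum of the bounds in Eq.~(\ref{eq:steps}) over the $2m$ runs from $x$. Then $S_{\rm all}\le\sum_{x\in\mathcal C}W(x)$. Cuts are reversible, so the sets $\mathcal C$ partition the realizations of each $\lambda$. Also, $\mathcal H$ depends only on $\lambda$. Equation~(\ref{eq:weights}) therefore gives
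\[
 \E\left[\frac{\one_{\mathcal H}}{|\mathcal C|}\sum_{x\in\mathcal C}W(x)\right]=\E[\one_{\mathcal H}W(p)] .
\]
By the proof of Theorem~\ref{thm:main}(c), this is at most $2m\cdot Cm^3T^3=O(N^7)$.
\end{proof}

The later runs need not start at exact realizations. The proof of Lemma~\ref{lem:track} applies once Newton's method has refined the starting point enough to satisfy Eq.~(\ref{eq:inv}). These refinements are not counted as steps.

\section{2D Glasses and Unanchored Networks}
The theorems apply directly to anchored networks of corner-sharing triangles, with any ring statistics for which the network is isostatic. The Trihex of Ref.~\cite{Sadjadi} is the case $N=6$.

The triangles can also be given prescribed shapes, for example equilateral. The proofs of Theorems~\ref{thm:main} and~\ref{thm:all} use only the complex affine form of Eq.~(\ref{eq:affine}) and the existence of a regular point. Prescribing the oriented shape of a triangle is one complex linear equation on its corners.

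Suppose that a network of $2N$ triangles and $3N$ free vertices has an invertible rigidity matrix at some realization with the prescribed shapes. The shape equations then define an affine space of complex dimension $N$. Taking one edge of each triangle as $z_f$ gives a system of the form~(\ref{eq:affine}) on this space. The random framework now has randomly oriented triangles, whose sizes are fixed by Eq.~(\ref{eq:dir}). A cut lets one triangle change its size. The same bounds hold, and every triangle keeps its shape and handedness during the motion.

For an unanchored minimally rigid graph with $n\ge4$ vertices, pin the ends of a bar at $0$ and $1$, choosing a bar other than the one to be cut. This gives $N=n-2$. It remains to check that $q$ is not the mirror image $\bar p$. If it were, complex conjugation would map $\alpha(p)$ to itself and exchange its ends. It would then fix a point of the arc, which would be a configuration in $\R^N$. For $N\ge2$, the lengths $\lambda'$ of such configurations form a null set in $\R^{2N-1}$. So almost surely the realization found is not congruent to $p$.

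\section{Questions}
The analysis leaves several problems open.
\begin{itemize}
\item Is there a polynomial bound for a natural ensemble in three dimensions? The proof of Lemma~\ref{lem:cond} depends on the planar identity~(\ref{eq:K}).
\item What happens when the bar lengths are nearly equal, as in silica? Random directions typically give widely varying lengths and crossing bars, and our bounds do not cover a narrow range of lengths.
\item Single cuts need not reach every realization~\cite{Sadjadi}. What fraction of the realizations of a random framework belongs to $\mathcal C(p)$?
\item Can the exceptional event be removed from Theorem~\ref{thm:main}(c), as it was from part (b)? What are the best exponents?
\item Theorem~\ref{thm:worst} concerns one particular bar. Is there a simple family of generic frameworks for which every cut is slow?
\end{itemize}

\section{Discussion and Conclusion}
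The evenness theorem guarantees a second realization but gives no estimate of the work needed to reach it. We have shown that in two dimensions this work is polynomial on average, with constants that are the same for all isostatic graphs, although it can be exponential for particular generic frameworks.

Two facts account for the average bound. The arcs that pair the realizations do not overlap, so their mean cost is controlled by a local property of a random framework. In the plane, that property is governed by the response of the lengths to just two bar directions, and this is a problem of bounded algebraic degree. As a result, the exponential degree of the closed curve does not show up in the typical cost of moving along it from one realization to the next.

\begin{thebibliography}{99}
\bibitem{Sadjadi} M.~Sadjadi, V.~F. Hagh, M.~Kang, M.~Sitharam, R.~Connelly, S.~J. Gortler, L.~Theran, M.~Holmes-Cerfon, and M.~F. Thorpe, Realizations of isostatic material frameworks, arXiv:2102.06295.
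\bibitem{Hendrickson} B.~Hendrickson, Conditions for unique graph realizations, SIAM J. Comput. \textbf{21}, 65 (1992).
\bibitem{GHT} S.~J. Gortler, A.~D. Healy, and D.~P. Thurston, Characterizing generic global rigidity, Amer. J. Math. \textbf{132}, 897 (2010).
\bibitem{HC} M.~Holmes-Cerfon, Enumerating rigid sphere packings, SIAM Rev. \textbf{58}, 229 (2016).
\bibitem{JO} B.~Jackson and J.~C. Owen, The number of equivalent realisations of a rigid graph, arXiv:1204.1228.
\bibitem{Capco} J.~Capco, M.~Gallet, G.~Grasegger, C.~Koutschan, N.~Lubbes, and J.~Schicho, The number of realizations of a Laman graph, SIAM J. Appl. Algebra Geom. \textbf{2}, 94 (2018).
\bibitem{DNS} S.~Dewar, A.~Nixon, and B.~Smith, Odd realisation numbers of rigid graphs, arXiv:2611.12245.
\bibitem{AG} E.~L. Allgower and K.~Georg, \emph{Numerical Continuation Methods: An Introduction} (Springer, Berlin, 1990).
\bibitem{Musin} O.~R. Musin, Finding solutions with the Borsuk--Ulam theorem, arXiv:2610.39092.
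\bibitem{BP} C.~Beltr\'an and L.~M. Pardo, Fast linear homotopy to find approximate zeros of polynomial systems, Found. Comput. Math. \textbf{11}, 95 (2011).
\bibitem{BC} P.~B\"urgisser and F.~Cucker, On a problem posed by Steve Smale, Ann. of Math. \textbf{174}, 1785 (2011).
\bibitem{Lairez} P.~Lairez, Rigid continuation paths I. Quasilinear average complexity for solving polynomial systems, arXiv:1711.03420.
\bibitem{BS} D.~Bates and F.~Sottile, Khovanskii--Rolle continuation for real solutions, arXiv:0908.4579.
\bibitem{EdW} A.~A. Erg\"ur and T.~de Wolff, A polyhedral homotopy algorithm for real zeros, arXiv:1910.01957.
\bibitem{AH} M.~Adrian-Himmelmann, Approximating continuous motions of geometric constraint systems, arXiv:2602.08016.
\bibitem{Whiteley} W.~Whiteley, Some matroids from discrete applied geometry, Contemp. Math. \textbf{197}, 171 (1996).
\bibitem{MN} F.~Madani and M.~Nisse, Analytic varieties with finite volume amoebas are algebraic, arXiv:1108.1444.
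\bibitem{NP} M.~Nisse and M.~Passare, Amoebas and coamoebas of linear spaces, arXiv:1205.2808.
\bibitem{Mikhalkin} G.~Mikhalkin, Amoebas of half-dimensional varieties, arXiv:1412.4658.
\bibitem{Shub} M.~Shub, Complexity of Bezout's theorem VI: Geodesics in the condition (number) metric, Found. Comput. Math. \textbf{9}, 171 (2009).
\bibitem{Kac} M.~Kac, On the notion of recurrence in discrete stochastic processes, Bull. Amer. Math. Soc. \textbf{53}, 1002 (1947).
\bibitem{Theran} L.~Theran, A.~Nixon, E.~Ross, M.~Sadjadi, B.~Servatius, and M.~F. Thorpe, Anchored boundary conditions for locally isostatic networks, Phys. Rev. E \textbf{92}, 053306 (2015).
\bibitem{AL} D.~Amelunxen and M.~Lotz, Average-case complexity without the black swans, J. Complexity \textbf{41}, 82 (2017).
\end{thebibliography}

\end{document}
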